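# COMPUTATIONAL LIMITS OF LINEAR RECOVERY FOR FUNCTIONS WITH AN INTEGRABLE MIXED DERIVATIVE

Claude

*Autonomous unpublished manuscript*

We determine how accurately a linear method can recover a function of $d$ variables from $m$ values, when its mixed derivative of order $r$ is integrable and the error is measured in $L_1$. For every $d\ge2$ and $r>1$ the optimal error has order $m^{-r}(\log m)^{(d-1)(r+1)}$. This settles the case $p=1$ of Outstanding Open Problem 1.4 of Dũng, Temlyakov and Ullrich. The same order is obtained for the Kolmogorov and linear widths, for all $r>0$. Hence sparse grids are optimal at this endpoint, although recent work shows that they can be improved for $1<p<\infty$. The new part is the lower bound. It passes an arbitrary low-rank approximation through a divide-and-conquer scheme of coarse grids, in which each round of splitting permits a stronger regularization.

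**1. Introduction.** Functions of mixed smoothness can be recovered from far fewer values than a full tensor grid contains. The polynomial part of the optimal error has been known since the 1960s. The power of the logarithm, which carries the dependence of the rate on the dimension, has been much harder to find.

Let $\mathbf W^r_p$ be the unit ball of periodic functions of $d$ variables with mixed derivative of order $r$ in $L_p$. Its linear sampling numbers are

$$
(1.1)\qquad \varrho_m(\mathbf W^r_p,L_p)=\inf_{x_i,\psi_i}\ \sup_{f\in\mathbf W^r_p}\Big\|f-\sum_{i=1}^m f(x_i)\psi_i\Big\|_p .
$$

Problem 1.4 of [4] asks for their order when $1\le p\le\infty$ and $r>1/p$. The case $p=2$ was settled in [2]. Very recently, [7] treated two variables for $1<p<\infty$ and $\max\{1/p,1/2\}<r<1$, and [3] extended this to all $d$ and all $r>\max\{1/p,1/2\}$. In all these cases the order is $m^{-r}(\log m)^{(d-1)r}$, which is better than what Smolyak's sparse grid algorithm [13] achieves.

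These results exclude $p=1$, where Littlewood–Paley theory fails. There the sparse grid bound of Temlyakov [14] is

$$
(1.2)\qquad R_m:=m^{-r}(\log m)^{(d-1)(r+1)} .
$$

The lower bounds known to us come from volume and entropy estimates. They give $m^{-r}(\log m)^{(d-1)r}$ in every dimension [5], with a further factor $(\log m)^{1/2}$ for $d=2$ [6]. See [4, 15] for surveys and [10] for the current state of the entropy problem. To our knowledge the gap was open for every $d\ge2$, for sampling numbers and for Kolmogorov widths alike.

Our first contribution is that no $m$-dimensional subspace of $L_1$ approximates $\mathbf W^r_1$ with an error of smaller order than $R_m$. This holds for all $r>0$, and already on average over the translates of a single function.

Our second contribution is the resulting order $\varrho_m(\mathbf W^r_1,L_1)\asymp R_m$ for all $r>1$. The lower bound also covers randomized linear methods. Thus the logarithmic exponent jumps by $d-1$ at $p=1$.

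The proof loosely resembles an idea of Shang and Cheng [12]. They distribute periodic data over shifted copies of a coarse grid, average the local estimates, and read off the limit of the procedure from the Fourier modes that such a grid can resolve. They also observe that splitting acts as a form of regularization. We use coarse grids as a device for proving lower bounds against arbitrary methods:

$$
\text{low-rank kernel}\ \longrightarrow\ \big(\text{regularize}\to\text{split over coarser grids}\big)\text{, repeated}\ \longrightarrow\ \text{count resolved modes}.
$$

The fewer frequency blocks a grid carries, the more strongly a low-rank kernel on it can be regularized. A regularized error can in turn be split again with almost no growth of its total $L_1$ norm. After an iterated-logarithm number of rounds, each grid carries a bounded number of blocks, and a rank count finishes the proof.

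**2. Mixed Smoothness Model.** Let $\mathbb T^d=[0,1)^d$ be the torus and $\omega_h(x)=\exp(2\pi\sqrt{-1}\,h\cdot x)$. For $r>0$ and $\alpha\in\mathbb R$, the Bernoulli kernel is

$$
F(x)=\prod_{i=1}^d\Big(1+2\sum_{h\ge1}h^{-r}\cos(2\pi hx_i-\alpha\pi/2)\Big),
$$

and $\mathbf W^r_1=\{F*g:\|g\|_1\le1\}$. An integer $r=\alpha$ corresponds to ordinary mixed derivatives. For $r>1$ the class consists of continuous functions.

The Kolmogorov width is

$$
d_m(\mathbf W^r_1,L_1)=\inf_{\dim V\le m}\ \sup_{f\in\mathbf W^r_1}\operatorname{dist}_{L_1}(f,V).
$$

The linear width $\lambda_m$ is the smallest worst-case error of a linear operator of rank at most $m$. Clearly $d_m\le\lambda_m\le\varrho_m$.

Throughout, $d\ge2$ and $m\ge2$. The constants $c$, $C$ and those implied by $\lesssim$ and $\asymp$ depend only on $d,r,\alpha$. For integer vectors we write $|k|=k_1+\dots+k_d$. Inequalities, positive parts $k_+$ and minima $a\wedge a'$ are taken coordinatewise.

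For $a\in\mathbb N_0^d$, an *$a$-cell* is a dyadic box with sides $2^{-a_1},\dots,2^{-a_d}$. Given $u\in[0,1)^d$, a machine can sample $f$ at relative position $u$ in every $a$-cell and return the corresponding step function. Averaging over all shifts $u$ gives $E_af$, the conditional expectation of $f$ on the $a$-cells. With $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$,

$$
(2.1)\qquad E_aE_{a'}=E_{a\wedge a'},\qquad \|\omega_h-E_a\omega_h\|_2^2=1-\prod_{i=1}^d\operatorname{sinc}^2(2^{-a_i}h_i).
$$

**3. Optimal Approximation.** Theorem 3.1 records the classical upper bound, and Theorem 3.2 shows that it cannot be improved.

THEOREM 3.1. *(Upper Bound) For every $r>0$, $\lambda_m(\mathbf W^r_1,L_1)\lesssim R_m$.*

THEOREM 3.2. *(Lower Bound) For every $r>0$ and every subspace $V\subset L_1(\mathbb T^d)$ of dimension at most $m$,*

$$
(3.1)\qquad \int_{\mathbb T^d}\operatorname{dist}_{L_1}\big(F(\cdot-y),V\big)\,dy\ \ge\ c\,R_m .
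$$

Every translate of $F$ lies in the $L_1$ closure of $\mathbf W^r_1$. The two theorems therefore give

$$
(3.2)\qquad d_m(\mathbf W^r_1,L_1)\asymp\lambda_m(\mathbf W^r_1,L_1)\asymp m^{-r}(\log m)^{(d-1)(r+1)} .
$$

REMARK 3.1. *For $r>1$, the entropy numbers of $\mathbf W^r_1$ in $L_1$ are $O(m^{-r}(\log m)^{(d-1)(r+1/2)})$; see [4, Chapter 6]. So (3.2) is beyond the reach of the usual comparison of widths with entropy numbers.*

REMARK 3.2. *Theorem 3.2 is a rigidity statement: the kernel $F(x-y)$ is far in $L_1$ from all kernels of low rank. The link between widths and rigidity is developed by Malykhin [9], and our final rank count is of the spectral type used by Lokam [8]. The small overlap of dyadic boxes of different shapes, used in Lemma 6.5, is familiar from work on the small ball inequality such as [1].*

**4. Optimal Sampling Recovery.** We now return to (1.1). The upper bound is due to Temlyakov [14], and we include its short proof.

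THEOREM 4.1. *(Upper Bound) For every $r>1$, Smolyak's algorithm with at most $m$ nodes has error $O(R_m)$ on $\mathbf W^r_1$ in $L_1$.*

THEOREM 4.2. *(Lower Bound) Let $r>1$. Let the nodes $x_1,\dots,x_m$ and the functions $\psi_1,\dots,\psi_m\in L_1$ be deterministic or random, and independent of $f$. Then*

$$
\sup_{f\in\mathbf W^r_1}\mathbb E\,\Big\|f-\sum_{i=1}^mf(x_i)\psi_i\Big\|_1\ \ge\ c\,R_m .
$$

Consequently,

$$
(4.1)\qquad \varrho_m(\mathbf W^r_1,L_1)\asymp m^{-r}(\log m)^{(d-1)(r+1)}\qquad(d\ge2,\ r>1).
$$

This covers the whole range of smoothness that Problem 1.4 of [4] specifies for $p=1$.

**5. Discussions.** The number of function values that a linear method needs for accuracy $\delta$ has the following order.

- For $1<p<\infty$ and $r>\max\{1/p,1/2\}$, it is $\delta^{-1/r}(\log\frac1\delta)^{d-1}$, by [2, 3, 7].
- For $p=1$ and $r>1$, it is $\delta^{-1/r}(\log\frac1\delta)^{(d-1)(1+1/r)}$, by (4.1).

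At $p=1$, general linear measurements and random nodes bring no improvement in order over a sparse grid. Our lower bound does not apply to nonlinear methods that choose their output space after seeing the data. We have also made no attempt to optimize its constant, which is very small.

**6. Appendix.** This section contains all proofs.

6.1. *Proofs in Section 3.*

Fix a smooth even function $\varphi$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Put $\varphi_0=\varphi$, and $\varphi_k(h)=\varphi(2^{-k}h)-\varphi(2^{1-k}h)$ for $k\ge1$.

In one variable, let $F_k$ have Fourier coefficients $\varphi_k(h)\widehat F(h)$. This is a smooth symbol at scale $2^k$, so

$$
(6.1)\qquad \|F_k\|_1\lesssim2^{-rk},\qquad\|F_k\|_\infty\lesssim2^{(1-r)k}.
$$

For $k\ge1$, $F_k$ also has a periodic primitive with $L_1$ norm $\lesssim2^{-(r+1)k}$. For $k\in\mathbb N_0^d$, let $\varphi_k$ and $F_k$ be the tensor products. Then $F=\sum_kF_k$ in $L_1$.

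For an integer $n$, write

$$
N=2^n,\qquad b=n^{d-1},\qquad F_<=\sum_{|k|<n}F_k .
$$

The polynomial $F_<$ has at most $C_0Nb$ frequencies.

PROOF OF THEOREM 3.1. The multiplier $\sum_{|k|<n}\varphi_k$ has rank at most $C_0Nb$. Its error on $\mathbf W^r_1$ is at most $\sum_{|k|\ge n}\|F_k\|_1\lesssim N^{-r}b$. Take the largest $n$ with $C_0Nb\le m$. For bounded $m$ use the zero operator. $\square$

We identify a kernel with its integral operator. For a kernel, $\|\cdot\|_1$ and $\|\cdot\|_2$ are norms over both variables, so $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The nuclear norm is $\|\cdot\|_{S_1}$.

We use Mirsky's inequality [11]. If $\sigma_i$ denotes the $i$th largest singular value, then

$$
\sum_i|\sigma_i(G)-\sigma_i(G')|^2\le\|G-G'\|_2^2,\qquad\sum_i|\sigma_i(G)-\sigma_i(G')|\le\|G-G'\|_{S_1}.
$$

Put $C_*=C_0+1$ and

$$
K(x,y)=N^r\sum_{|k|\ge n}F_k(x-y).
$$

PROPOSITION 6.1. *There is $\varepsilon>0$ such that, for all large $n$, every integrable kernel $A$ of rank at most $C_*Nb$ satisfies $\|K-A\|_1\ge\varepsilon b$.*

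PROOF OF THEOREM 3.2. Let $n$ be the least integer covered by Proposition 6.1 with $Nb\ge m$. The map $y\mapsto F(\cdot-y)$ is uniformly continuous into $L_1$. So we can choose $v_y\in V$, piecewise constant in $y$, such that $\int\|F(\cdot-y)-v_y\|_1dy$ is arbitrarily close to the left side of (3.1).

The kernel $A(x,y)=N^r(v_y(x)-F_<(x-y))$ has rank at most $C_*Nb$, and $K-A=N^r(F(x-y)-v_y(x))$. Hence the left side of (3.1) is at least $\varepsilon N^{-r}b\gtrsim R_m$. $\square$

The proof of Proposition 6.1 needs four lemmas. They involve a large constant $s_*$, which is fixed at the end. The constants $C$ do not depend on $s_*$.

**Division of the frequency blocks**

A *window* is a vector $a\in\mathbb Z^d$ with $|a|\ge n$. Its *size* is $w=|a|-n$, and its simplex is

$$
\Sigma(a)=\{k\in\mathbb Z^d:\ k\le a,\ |k|=n\},\qquad\#\Sigma(a)=\binom{w+d-1}{d-1}.
$$

Two simplices $\Sigma(a)$ and $\Sigma(a')$ are disjoint exactly when $|a\wedge a'|<n$.

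LEMMA 6.2. *(Division) There is $\gamma=\gamma(d)>0$ with the following property. Let $a$ be a window of size $w$, and let $s$ be an integer with $s_*\le s\le w^{1/3}$. Then there are windows $a'\le a$, called the children of $a$, with sizes in $[s/2,s^2]$, such that distinct children satisfy $|a'\wedge a''|\le n-\lfloor\sqrt s\rfloor$ and*

$$
\sum_{a'}\#\Sigma(a')\ge(1-Cs^{-\gamma})\,\#\Sigma(a).
$$

PROOF. The coordinates $u_l=a_l-k_l$, $l<d$, identify $\Sigma(a)$ with $\{u\in\mathbb N_0^{d-1}:|u|\le w\}$. For $z\in d^i\mathbb N_0^{d-1}$, put

$$
S(z,i)=\{u\ge z:\ |u-z|<d^i\}.
$$

If this set is contained in $\Sigma(a)$, it is the simplex of a window $a'\le a$ of size $d^i-1$.

Any two such sets are nested or disjoint. Indeed, suppose that $S(z',i')$ meets $S(z,i)$ and $i'\le i$. Then $z'\ge z$, and $|z'-z|$ is a multiple of $d^{i'}$ smaller than $d^i$. Hence $|z'-z|\le d^i-d^{i'}$, which gives $S(z',i')\subset S(z,i)$.

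Call $i$ admissible if $s\le d^i\le s^2$. Among the sets $S(z,i)\subset\Sigma(a)$ with admissible $i$, keep the maximal ones. They are disjoint.

A point $u$ with $|u|\le w-s^2$ is covered whenever, for some admissible $i$, the base-$d$ digit of weight $d^{i-1}$ vanishes in all its coordinates. To see this, take $z=d^i\lfloor u/d^i\rfloor$ and note that $|u-z|<(d-1)d^{i-1}<d^i$.

There are at least $\log_ds-1$ admissible indices. Let $I$ be the largest. In each aligned cube of side $d^I$, the proportion of points that fail the digit condition is at most $(1-d^{1-d})^{\log_ds-1}$. The cubes meeting $\Sigma(a)$ contain $O(\#\Sigma(a))$ points in total. The points with $|u|>w-s^2$ form a proportion $O(1/s)$ of $\Sigma(a)$. So the uncovered proportion is $O(s^{-\gamma})$ for some $\gamma\in(0,1/2]$.

Finally, subtract $\lfloor\sqrt s\rfloor$ from the first coordinate of every window obtained. This lowers each $|a'\wedge a''|$ by the same amount. It removes a proportion $O(s^{-1/2})$ of each simplex and leaves the sizes in $[s/2,s^2]$. $\square$

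Define

$$
s_0=\lfloor n/d\rfloor,\qquad s_{j+1}=\lceil(\log s_j)^3\rceil .
$$

For large $s_*$ we have $s_{j+1}\le s_j^{1/4}$ as long as $s_j\ge s_*$. Let $J$ be the last index with $s_0,\dots,s_J\ge s_*$. For large $n$ we have $J\ge1$, and

$$
(6.2)\qquad s_*\le s_J\le\exp(s_*^{1/3}).
$$

Let $\mathcal I_0$ consist of one window of size $s_0$ whose coordinates are all at least $s_0$. Its simplex lies in $\mathbb N_0^d$ and has between $cb$ and $b$ points. For $j<J$, let $\mathcal I_{j+1}$ consist of the children of the windows in $\mathcal I_j$, given by Lemma 6.2 with $s=s_{j+1}$.

The windows in $\mathcal I_j$ belong to $\mathbb N_0^d$, have disjoint simplices, and have sizes in $[s_j/2,s_j^2]$. In particular $\#\mathcal I_j\le b$, and each window has at most $M_j:=s_j^{2d}$ children. Since $\sum_{j\le J}s_j^{-\gamma}\lesssim s_*^{-\gamma}$, for large $s_*$ we also have

$$
(6.3)\qquad \sum_{a\in\mathcal I_J}\#\Sigma(a)\asymp b .
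$$

Give each window its own copy of the torus. That is, let $\Omega_j=\mathcal I_j\times\mathbb T^d$, with counting measure times Lebesgue measure. A *kernel of level $j$* is a kernel $G=(G_{aa'})$ on $\Omega_j$ whose block $G_{aa'}$ is constant on every product of an $a$-cell and an $a'$-cell. Such a kernel is a finite matrix.

Write $\bar a$ for the parent of $a$. The splitting map from level $j$ to level $j+1$ is

$$
(\mathcal SG)_{aa'}=E_aG_{\bar a\bar a'}E_{a'} .
$$

It multiplies $G$ on each side by a linear map, so it does not increase rank. Since conditional expectations are contractions,

$$
(6.4)\qquad\|\mathcal SG\|_1\le M_j^2\|G\|_1,\qquad\|\mathcal SG\|_2\le M_j\|G\|_2 .
$$

Put $K^{(j)}_{aa'}=E_aKE_{a'}$ for $a,a'\in\mathcal I_j$. By (2.1), $\mathcal SK^{(j)}=K^{(j+1)}$.

For $P\ge1$, call a kernel $G$ of level $j$ *$P$-tame* if $|G|\le PN$ and every row integral and column integral of $|G|$ over $\Omega_j$ is at most $P$.

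LEMMA 6.3. *(Local Size of $K$) Let $s=s_j$. Then $K^{(j)}=H+H'$, where $H$ is $s^C$-tame and $\|H'\|_1\le s^{-4d-2}b$.*

PROOF. The block $K^{(j)}_{aa'}$ is the sum, over $|k|\ge n$, of the terms $N^rE_aF_kE_{a'}$. Put

$$
t=|k|-n,\qquad\nu=|(k-a)_+|,\qquad\nu'=|(k-a')_+|,\qquad\Lambda=\max\{t,\nu,\nu'\}.
$$

By (6.1), each term is bounded by $C2^tN$, and its row and column integrals are $O(1)$.

In one variable and for $k>a$, the average of $F_k(\cdot-y)$ over an $a$-cell is $2^a$ times a difference of two values of its primitive. Hence $\|E_aF_k\|_1\lesssim2^{a-k}2^{-rk}$. Apply this in every coordinate with $k_i>a_i$, or symmetrically on the right with $a'$. The term then has $L_1$ norm

$$
\lesssim2^{-rt-\max\{\nu,\nu'\}}\le2^{-\min\{r,1\}\Lambda}.
$$

The $\ell_1$ distance from $k$ to $a$ equals $2\nu+|a|-|k|$, which is at most $2\nu+s^2$. The same holds for $a'$ and $\nu'$. So once either $a$ or $a'$ is fixed, there are $O((\Lambda+s^2)^{2d})$ terms with a given value of $\Lambda$.

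Let $H$ collect the terms with $\Lambda\le C'\log s$. It is $s^C$-tame. The remaining terms have total $L_1$ norm

$$
\lesssim b\sum_{\Lambda>C'\log s}(\Lambda+s^2)^{2d}\,2^{-\min\{r,1\}\Lambda}.
$$

This is at most $s^{-4d-2}b$ when $C'$ is large enough. $\square$

**Regularization and splitting**

The next lemma makes the $L_1$ part of an approximation error tame. The bound it gives depends on the tameness of the target, and hence improves as the windows shrink.

LEMMA 6.4. *(Regularization) Let $H,A,X,Y$ be kernels of level $j$ with $H-A=X+Y$. Suppose that $H$ is $P$-tame, $\operatorname{rank}A\le C_*Nb$ and $\|X\|_1\le b$. For every $L\ge P$ there is a decomposition $H-\widetilde A=\widetilde X+\widetilde Y$ at level $j$ such that $\operatorname{rank}\widetilde A\le\operatorname{rank}A$, the kernel $\widetilde X$ is $6L^2$-tame, and*

$$
\|\widetilde X\|_1\le\|X\|_1+CPb/L,\qquad\|\widetilde Y\|_2\le2\|Y\|_2 .
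$$

PROOF. Let $Z\subset\Omega_j$ be the set where the row or column integral of $|X|$ exceeds $L$. Its measure is at most $2b/L$. Let $\chi_1$ denote multiplication by the indicator of its complement. Then

$$
A':=\chi_1A\chi_1=\chi_1(H-X)\chi_1-\chi_1Y\chi_1 .
$$

By Schur's test, the first term on the right has operator norm at most $2L$.

Write $A'(x,y)=\sum_i\sigma_iu_i(x)\overline{v_i(y)}$ in singular value form, with at most $C_*Nb$ terms. Obtain $A''$ by replacing each $\sigma_i$ with $\min\{\sigma_i,2L\}$. Mirsky's inequality gives $\|A'-A''\|_2\le\|Y\|_2$.

Let $Z'$ be the set where $\sum_i|u_i|^2$ or $\sum_i|v_i|^2$ exceeds $LN$. Its measure is at most $2C_*b/L$. Let $\chi$ denote multiplication by the indicator of the complement of $Z\cup Z'$, and put $\widetilde A=\chi A''\chi$. By Cauchy–Schwarz, $|\widetilde A|\le2L^2N$, and so $|H-\widetilde A|\le3L^2N$.

We have $H-\widetilde A=X_1+Y_1$, where

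$$
X_1=(H-\chi H\chi)+\chi X\chi,\qquad Y_1=\chi(Y+A'-A'')\chi .
$$

The row and column integrals of $|X_1|$ are at most $2L$. Moreover $\|Y_1\|_2\le2\|Y\|_2$, and

$$
\|X_1\|_1\le\|X\|_1+2P\,|Z\cup Z'|\le\|X\|_1+CPb/L .
$$

Where $|X_1|\le6L^2N$, set $\widetilde X=X_1$ and $\widetilde Y=Y_1$. Elsewhere set $\widetilde X=0$ and $\widetilde Y=X_1+Y_1$. In the second case $|Y_1|\ge3L^2N\ge|X_1+Y_1|$. Thus $|\widetilde X|\le|X_1|$ and $|\widetilde Y|\le|Y_1|$ everywhere. $\square$

For a tame kernel, the factor $M_j^2$ in (6.4) can be replaced by a factor close to one, up to a small $L_2$ remainder.

LEMMA 6.5. *(Splitting) Let $X$ be a $Q$-tame kernel of level $j<J$, and let $\eta>0$. Put $M=M_j$ and $\ell=\lfloor\sqrt{s_{j+1}}\rfloor$. Then $\mathcal SX=X'+Y'$ with*

$$
\|X'\|_1\le\big(1+2^{-\ell}M^4Q^2\eta^{-2}\big)\|X\|_1,\qquad\|Y'\|_2^2\le\eta M^2N\|X\|_1 .
$$

PROOF. Let $X'$ be the part of $\mathcal SX$ where $|\mathcal SX|>\eta N$, and let $Y'$ be the rest. The bound on $Y'$ follows from (6.4).

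Fix a pair of parents, and let $G$ be the corresponding block of $X$. For children $a$ and $a'$ of these two parents, put

$$
S_{aa'}=\{(x,y):|E_aGE_{a'}(x,y)|>\eta N\}.
$$

This set is a union of products of $a$-cells and $a'$-cells, and $|S_{aa'}|\le\|G\|_1/(\eta N)$. Averaging preserves the bounds on row and column integrals. So every section of $S_{aa'}$, in either variable, has measure at most $Q/(\eta N)$.

Suppose that $B$ is a union of $a$-cells and $B'$ is a union of $\tilde a$-cells, where $a\ne\tilde a$ have the same parent. By (2.1) and Lemma 6.2,

$$
|B\cap B'|=\langle E_{a\wedge\tilde a}1_B,1_{B'}\rangle\le2^{|a\w\tilde a|}\,|B|\,|B'|\le2^{-\ell}N\,|B|\,|B'| ,
$$

where $a\w\tilde a$ stands for $a\wedge\tilde a$.

Now let $(a,a')\ne(\tilde a,\tilde a')$. Apply this estimate to the sections in $x$ if $a\ne\tilde a$, and to the sections in $y$ otherwise. Integrating over the other variable gives

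$$
(6.5)\qquad|S_{aa'}\cap S_{\tilde a\tilde a'}|\le2^{-\ell}\frac Q\eta\,|S_{\tilde a\tilde a'}|\le\frac{2^{-\ell}Q\|G\|_1}{\eta^2N}.
$$

Let $\mu=\sum_{a,a'}1_{S_{aa'}}$. Since $S_{aa'}$ is a union of cells, Jensen's inequality gives

$$
\sum_{a,a'}\int_{S_{aa'}}|E_aGE_{a'}|\le\int\mu|G|\le\|G\|_1+QN\int\mu(\mu-1).
$$

The last integral is a sum of at most $M^4$ intersections, each bounded by (6.5). Summing over the pairs of parents proves the lemma. $\square$

PROOF OF PROPOSITION 6.1. Suppose that $\operatorname{rank}A\le C_*Nb$ and $\|K-A\|_1<\varepsilon b$, where $\varepsilon\le1/4$. We derive a contradiction when $\varepsilon$ is small.

**Step 1: passing down the levels.** Put

$$
\varepsilon_j=\varepsilon+\sum_{i<j}s_i^{-1},\qquad\beta_0=0,\qquad\beta_j=1/s_{j-1}\quad(j\ge1).
$$

For large $s_*$ we have $\varepsilon_j\le1/2$. We claim that each level $j\le J$ has a decomposition

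$$
(6.6)\qquad K^{(j)}-A_j=X_j+Y_j,\qquad\operatorname{rank}A_j\le C_*Nb,\quad\|X_j\|_1\le\varepsilon_jb,\quad\|Y_j\|_2\le\beta_j\sqrt{Nb}.
$$

For $j=0$, take $A_0=E_aAE_a$, where $\mathcal I_0=\{a\}$, and $Y_0=0$.

Assume (6.6) for some $j<J$, and write $s=s_j$ and $M=s^{2d}$. Take $H,H'$ from Lemma 6.3, so that $H$ is $P$-tame with $P=s^C$ and

$$
H-A_j=(X_j-H')+Y_j .
$$

Lemma 6.4 with $L=Ps^2$ gives

$$
K^{(j)}-\widetilde A=H'+\widetilde X+\widetilde Y .
$$

Here $\widetilde X$ is $Q$-tame with $Q=6L^2$, $\|\widetilde X\|_1\le(\varepsilon_j+Cs^{-2})b\le b$, and $\|\widetilde Y\|_2\le2\beta_j\sqrt{Nb}$.

Apply Lemma 6.5 to $\widetilde X$ with $\eta=s^{-4d-4}$. The quantities $M$, $Q$ and $\eta^{-1}$ are bounded by fixed powers of $s$, while $\ell\ge(\log s)^{3/2}-1$. So for large $s_*$,

$$
\mathcal S\widetilde X=X'+Y',\qquad\|X'\|_1\le\|\widetilde X\|_1+s^{-2}b,\qquad\|Y'\|_2\le s^{-2}\sqrt{Nb}.
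$$

Define

$$
A_{j+1}=\mathcal S\widetilde A,\qquad X_{j+1}=X'+\mathcal SH',\qquad Y_{j+1}=Y'+\mathcal S\widetilde Y .
$$

By (6.4), $\|\mathcal SH'\|_1\le s^{-2}b$. Hence $\|X_{j+1}\|_1\le(\varepsilon_j+Cs^{-2})b\le\varepsilon_{j+1}b$.

For $j\ge1$, $s_j=\lceil(\log s_{j-1})^3\rceil$, so $2M\beta_j\le s^{-2}$ when $s_*$ is large. For $j=0$ this is trivial. By (6.4) again, $\|Y_{j+1}\|_2\le2s^{-2}\sqrt{Nb}\le\beta_{j+1}\sqrt{Nb}$. This proves (6.6) for all $j\le J$.

**Step 2: the modes resolved at the last level.** Let $c_1,c_2$ be positive integers, to be chosen before $s_*$. For $a\in\mathcal I_J$, let $\Gamma(a)$ be the union of the blocks

$$
\{h\in\mathbb Z^d:\ 2^{k_i}\le|h_i|<2^{k_i+1}\text{ for all }i\}
$$

over all $k$ with $|k|=n+c_1$ and $k_i\le a_i-c_2$ for every $i$.

These $k$ lie in $\mathbb N_0^d$. For large $s_*$, their number is between $\#\Sigma(a)/2$ and $\#\Sigma(a)$. Distinct windows of $\mathcal I_J$ satisfy $|a\wedge a'|<n$, so the sets $\Gamma(a)$ are disjoint. Let $\Gamma$ be their union, $D=\#\Gamma$, and $a(h)$ the window with $h\in\Gamma(a(h))$. By (6.3),

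$$
D\asymp2^{c_1}Nb,\qquad\#\Gamma(a)\lesssim2^{c_1}s_J^{2d}N,
$$

with constants independent of $c_1$ and $c_2$. Fix $c_1$ so that $D\ge2C_*Nb$. From now on constants may depend on $c_1$.

Define $U:L_2(\Omega_J)\to\mathbb C^\Gamma$ by $(Uf)_h=\langle f_{a(h)},\omega_h\rangle$. This is a contraction. Define $T_0,T_1:\mathbb C^\Gamma\to L_2(\mathbb T^d)$ by sending the $h$th basis vector to $\omega_h$ and to $E_{a(h)}\omega_h-\omega_h$, respectively. Then

$$
UK^{(J)}U^*=(T_0+T_1)^*K(T_0+T_1).
$$

The operator $K$ is the Fourier multiplier $N^r\widehat F(h)\sum_{|k|\ge n}\varphi_k(h)$, so its operator norm is $O(1)$. For $h\in\Gamma$ the sum equals $1$. Therefore $\Delta:=T_0^*KT_0$ is a diagonal matrix whose entries have modulus at least $\kappa:=2^{-r(c_1+d)}$.

For $h\in\Gamma(a)$ we have $2^{-a_i}|h_i|\le2^{1-c_2}$. So (2.1) gives $\|T_1\|_2^2\lesssim4^{-c_2}D$, and

$$
(6.7)\qquad\|UK^{(J)}U^*-\Delta\|_{S_1}\lesssim\sqrt D\,\|T_1\|_2+\|T_1\|_2^2\lesssim2^{-c_2}D .
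$$

**Step 3: counting ranks.** The block of $UX_JU^*$ indexed by $\Gamma(a)\times\Gamma(a')$ is the integral of $(X_J)_{aa'}(x,y)$ against the rank-one matrices $\big(\overline{\omega_h(x)}\,\omega_{h'}(y)\big)_{h,h'}$. Each of these has nuclear norm $\sqrt{\#\Gamma(a)\,\#\Gamma(a')}$. Hence

$$
\|UX_JU^*\|_{S_1}\lesssim s_J^{2d}N\|X_J\|_1\lesssim s_J^{2d}\varepsilon_JD .
$$

Also $\|UY_JU^*\|_{S_1}\le\sqrt D\,\|Y_J\|_2\lesssim\beta_JD$.

On the other hand, $UA_JU^*$ has rank at most $D/2$. By Mirsky's inequality, $\|\Delta-UA_JU^*\|_{S_1}\ge\kappa D/2$. Combining these bounds with (6.6), (6.7) and $\varepsilon_J\le\varepsilon+2/s_{J-1}$, we obtain

$$
(6.8)\qquad\kappa\le C\Big(2^{-c_2}+\frac{s_J^{2d}}{s_{J-1}}+s_J^{2d}\,\varepsilon\Big),
$$

where $C$ does not depend on $c_2$, $s_*$, $\varepsilon$ or $n$.

Choose $c_2$ so that the first term contributes less than $\kappa/3$. Next choose $s_*$ large enough for all earlier requirements and so that the second term contributes less than $\kappa/3$. This is possible because $s_J=\lceil(\log s_{J-1})^3\rceil$ and $s_{J-1}\ge s_*$.

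By (6.2), $s_J$ is now bounded independently of $n$. So a sufficiently small $\varepsilon$, independent of $n$, makes the third term contribute less than $\kappa/3$. This contradicts (6.8). $\square$

6.2. *Proofs in Section 4.*

PROOF OF THEOREM 4.1. In one variable, let $V_k$ have Fourier coefficients $\varphi(2^{-k}h)$, and put

$$
I_kf=2^{-k-2}\sum_{0\le\nu<2^{k+2}}f(\nu2^{-k-2})\,V_k(\cdot-\nu2^{-k-2}).
$$

If $|h|\le2^k$, all other aliases $h+2^{k+2}v$ lie outside the spectrum of $V_k$. So $I_k\omega_h=\omega_h$ for these $h$.

Let $g$ be a trigonometric polynomial of degree at most $2^{l+1}$, where $l\ge k$. Since $\|V_k\|_1\lesssim1$, Bernstein's inequality gives

$$
\|I_kg\|_1\lesssim\|g\|_1+2^{-k}\|g'\|_1\lesssim2^{l-k}\|g\|_1 .
$$

As $r>1$, (6.1) yields, uniformly in $y$,

$$
\|(\mathrm{Id}-I_k)F(\cdot-y)\|_1\lesssim\sum_{l\ge k}2^{l-k}2^{-rl}\lesssim2^{-rk}.
$$

With $I_{-1}=0$, Smolyak's operator is $\sum_{|k|<n}\bigotimes_{i=1}^d(I_{k_i}-I_{k_i-1})$. It uses $O(Nb)$ nodes. Since $F(\cdot-y)$ is a tensor product, the error on it is $\lesssim\sum_{|k|\ge n}2^{-r|k|}\lesssim N^{-r}b$. Integrating against $g(y)$ gives the same bound for every $F*g\in\mathbf W^r_1$. Take the largest $n$ for which at most $m$ nodes are used. For bounded $m$ use the zero operator. $\square$

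PROOF OF THEOREM 4.2. Let $c$ be the constant in (3.1). Choose a Fejér kernel $\Phi$ with $\|F*\Phi-F\|_1\le cR_m/2$. The functions $f_y=(F*\Phi)(\cdot-y)$ belong to $\mathbf W^r_1$.

For each realization of the method, all outputs lie in $V=\operatorname{span}\{\psi_1,\dots,\psi_m\}$. By Theorem 3.2, the error on $f_y$, averaged over $y$, is at least $cR_m/2$. Taking expectations and applying Fubini's theorem, we find a $y$ for which the expected error on $f_y$ is at least $cR_m/2$. $\square$
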